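\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Deg}{Deg}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\Mbar}{{\overline M}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\vd}{\mathrm{vd}}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sfs}{\mathsf s}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
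\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tropical descendant invariants of toric varieties in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the descendant Gromov--Witten invariants of a smooth projective toric variety are tropical intersection numbers, in every genus and with Psi-classes at arbitrary insertions. The statement concerns the ordinary invariants, not those relative to the toric boundary. For a Fano variety, each invariant is the normalized degree of one explicit product of Psi-classes and piecewise linear functions on a space of tropical curves. In general it is a finite sum of such degrees, with coefficients given by the mirror map. The tropical curves have larger degree than the algebraic ones. We turn the extra degree into base points and spread these over the curve, so that the choice of a virtual class on the boundary no longer matters.
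\end{abstract}

\maketitle

\section*{Introduction}

How much of descendant Gromov--Witten theory can be recovered from intersection products on tropical moduli spaces? This is the subject of Rau's article \cite{Ra16}. Extending \cite{MR09}, he shows that the tropical and the classical invariants agree for rational curves in $\PP^1$, $\PP^2$ and $\PP^1\times\PP^1$, as long as every Psi-condition comes with a point condition. He also points out what goes wrong beyond these cases. Tropical curves in $\RR^r$ miss the algebraic curves inside the toric boundary, and the tropical dilaton equation has the wrong factor. In positive genus, superabundant curves are a third obstacle. Most correspondence theorems therefore treat other numbers, namely
\begin{itemize}
\item enumerative counts of curves meeting the dense torus, for surfaces in any genus \cite{Mi05}, and for any dimension in genus zero \cite{NS06} and genus one \cite{CeKo26}, or
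\item logarithmic invariants relative to the toric boundary, in genus zero \cite{Ran17,Gr18}, in the absence of superabundant curves \cite{MaRu20}, and in all genera for certain insertions on surfaces \cite{Bo19,CJMR21} and threefolds \cite{Pa17}.
\end{itemize}
In general, the logarithmic invariants are integrals against logarithmic double ramification cycles \cite{RUK24}, for which there is a formula in terms of piecewise polynomials \cite{HMPPS25}. But they differ from the classical invariants, already for constant maps of genus one (remark \ref{necessary}; see also \cite{Ko26}).

Our main theorem \ref{main} removes the restrictions on the toric variety, on the genus and on the Psi-conditions. For a smooth toric Fano variety $X$ it reads
\[
 \langle\tau_{a_1}(\gamma_1)\cdots\tau_{a_n}(\gamma_n)\rangle^X_{g,\beta}
 =\frac{1}{\Delta!\,(k!)^M}\,
 \Deg\Big(\sfe\cdot\sfs\cdot\prod_{i=1}^n(\psi_i-\lambda_i)^{a_i}\ev_i^*\gamma_i\Big).
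\]
Here $\Deg$ is a combinatorially defined degree on a space of genus $g$ tropical curves in $\RR^r$. The piecewise linear function $\lambda_i$ corrects the tropical Psi-class, $\sfe$ and $\sfs$ are explicit products of divisors, and the denominator accounts for labellings. For an arbitrary smooth projective toric variety the right hand side is the quasimap invariant, and the Gromov--Witten invariant is an explicit finite sum of such terms. To our knowledge, no statement of this generality was known in any positive genus.

The proof uses no recursion. Its main step, theorem \ref{cycle}, is an identity of cycles which recovers the virtual class of quasimaps from the logarithmic one. We pass to a much larger degree, in which the quasimaps of degree $\beta$ reappear as those with base points at many auxiliary marked points. The factor $\sfe$ imposes these base points. The factor $\sfs$ forces enough of them onto every component of the curve to kill all obstructions. After multiplying by both, we only see the unobstructed part of the larger moduli space, where any two virtual classes agree.

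Some of these ideas have earlier versions. Raising the degree and imposing base points goes back to work on Quot schemes of a fixed curve \cite{Be94,MO07}, and quasimap spaces are presented as zero loci in \cite{CK10}. The factor $\sfs$ is close in spirit to the stabilizing divisors of \cite{CM07}. Our definition of $\Deg$ combines the formula of \cite{HMPPS25} with tropical admissible covers \cite{CMR16}; compare \cite{CMR22}. The passage from quasimaps to stable maps is Zhou's wall-crossing theorem \cite{Zh22}.

The result has its limits. The auxiliary degree is very large, so the formula does not compete with torus localization \cite{GP99} as a method of computation. Also, it is a tropical intersection number with terms of both signs, and not a count of curves with positive local multiplicities.

\smallskip
Section \ref{sec:int} defines the degree $\Deg$ in arbitrary genus. Section \ref{sec:trop} introduces the functions to be intersected and the tropical invariants. Section \ref{sec:qmap} studies the corresponding classes on spaces of quasimaps, and section \ref{sec:contr} constructs a morphism relating the two sides. The comparison is carried out in section \ref{sec:comp}.

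\section{Intersection theory in arbitrary genus}\label{sec:int}

Throughout, $X$ is a smooth complex projective toric variety of dimension $r\geq1$ with dense torus $T$ and fan $\Theta$ in $\RR^r$. Chow groups have rational coefficients, so we may pass freely between Deligne--Mumford stacks and their coarse spaces.

\subsection{Piecewise polynomials}

Let $Y$ be a toroidal variety or stack with cone complex $\Sigma_Y$. A function on $\Sigma_Y$ which is integer linear on each cone defines a Cartier divisor. The coefficient of a boundary component is the value at the primitive vector of its ray. This extends to a ring homomorphism from piecewise polynomials to the operational Chow ring, compatible with pull-back (see \cite{MPS23,HMPPS25}). We denote a function and its class by the same symbol.

Subdividing $\Sigma_Y$ and passing to sublattices of finite index replaces $Y$ by a proper birational \emph{model}. This does not change intersection numbers. We always take our models smooth and fine enough for the finitely many functions at hand.

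For a finite set $B$, let $\calM_B$ be the fan of $B$-marked rational tropical curves. A piecewise polynomial $P$ on $\calM_B\times\RR^r$ is a polynomial in piecewise linear functions, so the product $P\cdot(\calM_B\times\RR^r)$ is defined by \cite{AR10}. If $P$ has top degree and $S$ is a corresponding model of $\Mbar_{0,B}\times X$, then
\begin{equation}\label{genuszero}
 \deg\big(P\cdot(\calM_B\times\RR^r)\big)=\int_S P
\end{equation}
by \cite{Ka12} (see also \cite{Gr18}).

\subsection{Parametrized curves}\label{param}

Fix a genus $g$, a set $I$ of leaves with $2g-2+|I|>0$, and vectors $v_j\in\ZZ^r$, $j\in I$, with sum zero. Fix also a leaf $p_1$ with $v_{p_1}=0$. A \emph{parametrized curve} is a stable $I$-marked tropical curve $\Gamma$ of genus $g$, whose vertices may carry genus, together with a balanced map $f:\Gamma\to\RR^r$. The map has integer slopes on the edges and slope $v_j$ on the leaf $j$. It is determined by $\Gamma$ and $y=f(p_1)$. Hence the parametrized curves form a subset
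\[
 \calM\subseteq\calM_{g,I}\times\RR^r,
\]
where $\calM_{g,I}$ is the space of abstract tropical curves. This subset is a finite union of rational cones. For $g>0$ it is in general not of the expected dimension $(r-3)(1-g)+|I|$.

Let $Y$ be a model of $\Mbar_{g,I}\times X$, with interior $Y^\circ=M_{g,I}\times T$. For $i=1,\dots,r$, the cones on which the $i$-th coordinate $f_i$ of such a map exists define an open substack $Y_i\subseteq Y$. Over $Y_i$, the function $f_i$ defines a Cartier divisor on the universal curve which is supported over the boundary. The line bundle
\begin{equation}\label{twisted}
 \calO\Big(\sum_{j\in I}v_{j,i}\cdot j+f_i\Big)
\end{equation}
has degree zero on each component of each fibre, so it gives a section of the universal Jacobian. Let $W_i\subseteq Y_i$ be the preimage of the zero section. It is proper by \cite{Ho21}, hence closed in $Y$. Refined intersection with the zero section defines the \emph{logarithmic double ramification cycle} $\DR_i$, a class of codimension $g$ supported on $W_i$. We put
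\[
 W=W_1\cap\dots\cap W_r,\qquad W^\circ=W\cap Y^\circ .
\]
Thus $W^\circ$ parametrizes smooth marked curves with a rational map to $T$ of order $v_j$ at each point $j$ and of order zero elsewhere.

The class $\DR_i$ has the following combinatorial expression. Write $a_j=v_{j,i}$ and fix a small nondegenerate stability condition $\theta$ in the sense of \cite{HMPPS25}. Each $\Gamma$ has a quasi-stable subdivision carrying a function $\alpha$ with integer slopes, unique up to a constant, for which the multidegree
\[
 D(V)=\sum_{j\text{ at }V}a_j+\big(\text{sum of the outgoing slopes of $\alpha$ on bounded edges at $V$}\big)
\]
is $\theta$-stable. For an integer $m>0$ consider
\[
 m^{-b_1(\Gamma)}\sum_w\prod_{e=\{h,h'\}}\exp\big(\tfrac12w(h)w(h')\ell(e)\big).
\]
Here $\ell(e)$ is the length of $e$, and $w$ assigns numbers in $\{0,\dots,m-1\}$ to the halves of the bounded edges, subject to $w(h)+w(h')\equiv0$ and $\sum_{h\text{ at }V}w(h)\equiv D(V)$ modulo $m$. In each degree this expression is polynomial in $m$ for large $m$. Let $\mathfrak P$ be its constant term.

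\begin{theorem}[{\cite[Theorem B]{HMPPS25}}]\label{hmpps}
The image of $\DR_i$ in $A^g(Y)$ is the degree $g$ part of
\[
 \exp\Big(\tfrac12\sum_ja_j^2\psi_j-\sum_ja_j\alpha(j)+\tfrac12\sum_e\alpha'(e)^2\ell(e)\Big)\cdot\mathfrak P,
\]
where $\alpha(j)$ is the value at the vertex of the leaf $j$ and $\alpha'(e)$ is the slope on $e$.
\end{theorem}

We only use that this is an explicit polynomial in the $\psi_j$ with piecewise polynomial coefficients. We denote it by $\DR_i$ as well.

\subsection{The tropical degree}

To define a degree on $\calM$, we use the first coordinate to present our curves as covers of rational ones. Write $a_j=v_{j,1}$ and assume that these numbers are not all zero. Put
\[
 d=\sum_{a_j>0}a_j,\qquad l=2g-2+\#\{j\mid a_j\neq0\}.
\]
Let $B$ consist of the symbols $0$ and $\infty$, of $l$ \emph{branch leaves}, and of the leaves $j\in I$ with $a_j=0$. Then $|B|=2g+|I|$.

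Let $\calT\in\calM_B$ be a trivalent tree, drawn in the plane. A \emph{monodromy datum} $\sigma$ is a tuple of permutations $\sigma_t\in S_d$, $t\in B$, which generate a transitive group and whose product in the cyclic order of the leaves is $1$. We require the following.
\begin{itemize}
\item For a branch leaf $t$, the permutation $\sigma_t$ is a transposition.
\item The cycles of $\sigma_0$ (resp.\ $\sigma_\infty$) are labelled bijectively by the $j$ with $a_j>0$ (resp.\ $a_j<0$), and the cycle $j$ has length $|a_j|$.
\item If $a_j=0$, then $\sigma_j=1$ and one of its cycles is labelled by $j$.
\end{itemize}
For an edge $e$ of $\calT$, let $\sigma_e$ be the ordered product of the $\sigma_t$ on one side of $e$. We build a graph $\widetilde\Gamma_\sigma$ over $\calT$. Its edges over $e$ are the cycles of $\sigma_e$, and a cycle with $m$ elements gets length $\ell(e)/m$. Its vertices over a vertex of $\calT$ are the orbits of the group generated by the three adjacent $\sigma_e$, with genus given by the Riemann--Hurwitz formula. We keep only the labelled leaves. Let $\Gamma_\sigma\in\calM_{g,I}$ be the stabilization.

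For each $t\in B$ fix two other leaves, and let $\psi_t(\calT)$ be the distance from the vertex at $t$ to the path joining them. This function represents the Psi-class on $\calM_B$ (cf.\ \cite[section 2]{Ra16}). For a leaf $j\in I$ lying over $t$ we put
\begin{equation}\label{psicover}
 \psi_j(\sigma)=\frac{\psi_t(\calT)}{\max(1,|a_j|)}-\sum_e\ell(e).
\end{equation}
The sum runs through the bounded edges of $\widetilde\Gamma_\sigma$ which cut off a subgraph of genus zero whose only leaf is $j$.

\begin{definition}\label{Deg}
Let $P$ be a polynomial in symbols $\psi_j$, $j\in I$, whose coefficients are piecewise polynomials on $\calM_{g,I}\times\RR^r$. Its \emph{trace} is the function
\[
 \tr(P)(\calT,y)=\sum_{\sigma}P(\Gamma_\sigma,y)\big|_{\psi_j=\psi_j(\sigma)},
\]
where $\sigma$ runs through the monodromy data up to conjugation. If $P$ is homogeneous of degree $(r-3)(1-g)+|I|$, its \emph{tropical degree} is
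\[
 \Deg(P)=\frac1{l!}\deg\big(\tr(P\cdot\DR_2\cdots\DR_r)\cdot(\calM_B\times\RR^r)\big).
\]
\end{definition}

This is a finite combinatorial expression. The next proof shows in particular that traces are piecewise polynomial.

\begin{proposition}\label{nu}
Assume that $W^\circ$ is smooth of the expected dimension. Then there is a class $\nu\in A_*(W)$ of this dimension which restricts to $[W^\circ]$ and satisfies $\Deg(P)=\int_\nu P$ for all $P$. In particular, $\Deg(P)$ only depends on the restriction of $P$ to $\calM$.
\end{proposition}

\begin{proof}
Let $\calH\to M_{0,B}$ be the Hurwitz space of covers $u:C\to\PP^1$ with the ramification and the marked points described above. It is finite and \'etale, and its sheets are the conjugacy classes of monodromy data. As $p_1$ is an unramified marked point, neither the covers nor the marked curves $C$ have automorphisms.

Forgetting $u$ gives a map $\calH\times T\to W_1\cap Y^\circ$. Each component of the target has dimension at least $2g-3+|I|+r=|B|-3+r$. A point of the target determines $u$ up to a scalar, and only finitely many covers have a given branch divisor and given values at the points $j$ with $a_j=0$. So at the general point of each component, these values and the $l$ remaining branch points are distinct. Hence the map has degree $l!$ over each component.

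Choose a model $S$ of $\Mbar_{0,B}\times X$ such that all maps $(\calT,y)\mapsto(\Gamma_\sigma,y)$ send cones into cones of $\Sigma_Y$. Let $\widetilde S$ be the normalization of $S$ in $\calH\times T$. By the theory of admissible covers \cite{ACV03,CMR16}, it is toroidal, and our map extends to a morphism $h:\widetilde S\to Y$ which induces these maps of cones. The class $h^*\psi_j$ is given by \eqref{psicover}. Indeed, the cotangent line of the target at $t$ is the $\max(1,|a_j|)$-th power of that of the cover at $j$, and stabilization subtracts the nodes contracted to $j$. The image of $h$ lies in the closed substack $W_1$, so we can set
\[
 \nu=\frac1{l!}\,\DR_2\cdots\DR_r\cap h_*[\widetilde S]\in A_*(W).
\]
By assumption the $rg$ local equations of $W^\circ$ are transversal. Hence $\nu$ restricts to $[W^\circ]$.

Finally, let $\widehat S\to S$ be a Galois closure of $\widetilde S\to S$, of degree $m$. Each sheet $\sigma$ gives a morphism $h_\sigma:\widehat S\to Y$, and $\sum_\sigma h_{\sigma*}[\widehat S]=m\,h_*[\widetilde S]$. For any $P'$, the function $\sum_\sigma h_\sigma^*P'$ is a Galois invariant piecewise polynomial. It therefore descends to $S$, where it equals $\tr(P')$. Thus $\int_{\widetilde S}h^*P'=\int_S\tr(P')$. We take $P'=P\cdot\DR_2\cdots\DR_r$ and apply theorem \ref{hmpps} and \eqref{genuszero}. The last claim holds because $W$ lies in the open substack of $Y$ defined by the cones of $\calM$.
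\end{proof}

Every piecewise polynomial on $\calM$ extends to $\calM_{g,I}\times\RR^r$, since $\calM$ is a subcomplex of a suitable simplicial subdivision. So from now on we define functions on $\calM$ only.

\section{Intersections on the space of tropical curves}\label{sec:trop}

\subsection{Raising the degree}\label{setup}

Let $R$ be the number of rays of $\Theta$. For a ray $\rho$, let $v_\rho$ be its primitive vector and $D_\rho$ its divisor. Let $\varphi_\rho$ be the function which is linear on the cones of $\Theta$, equals $1$ at $v_\rho$ and vanishes on the other rays. We make two choices once and for all:
\begin{itemize}
\item positive integers $b_\rho$ with $\sum_\rho b_\rho v_\rho=0$, which exist because $\Theta$ is complete;
\item an ample divisor $H=\sum_\rho h_\rho D_\rho$ such that $3H+D_\rho$ is ample for all $\rho$.
\end{itemize}
We call a class in $H_2(X,\ZZ)$ \emph{effective} if it lies in the Mori cone. Fix $g\geq0$ and $n\geq1$ with $2g-2+n>0$, and an effective class $\beta$. Put $d_\rho=D_\rho\cdot\beta$ and
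\[
 \vd=(r-3)(1-g)+n+\sum_\rho d_\rho .
\]
We assume $\vd\geq0$, as otherwise all invariants are zero. Set
\[
 k=3(2g-2+n+H\cdot\beta),\qquad M=\vd+Rk+1,\qquad K=Mk.
\]
Let $\beta'$ be the class with $D_\rho\cdot\beta'=d'_\rho:=d_\rho+Kb_\rho$. By the choice of $H$ we have
\begin{equation}\label{large}
 d'_\rho\geq d_\rho+k\geq3(2g-2+n)\geq2g+1 .
\end{equation}

We apply section \ref{sec:int} to the following set $I$ of leaves:
\begin{itemize}
\item contracted \emph{marked leaves} $p_1,\dots,p_n$;
\item contracted \emph{auxiliary leaves} $x_1,\dots,x_K$, divided into $M$ consecutive \emph{blocks} of size $k$;
\item for each $\rho$, a set $Z_\rho$ of $d'_\rho$ leaves of direction $v_\rho$.
\end{itemize}
The sets $Z_\rho$ form the labelled degree $\Delta$ of class $\beta'$, and we write $\Delta!=\prod_\rho d'_\rho!$. All leaves except the $p_i$ are called \emph{light}. We abbreviate $\psi_{p_i}$ by $\psi_i$.

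\subsection{Functions on the moduli space}

Let $(\Gamma,f)\in\calM$. The \emph{core} of $\Gamma$ is the smallest connected subgraph containing all cycles, all vertices of positive genus and the vertices of the marked leaves. The vertex of a light leaf $j$ is joined to the core by a unique shortest path, whose endpoint in the core we call $\bar\jmath$. For light leaves $j$ and $j'$, possibly equal, let $\ell(j,j')$ be the length of the intersection of their paths.

\begin{definition}\label{functions}
For $1\leq i,j\leq K$ with $i\neq j$ we put
\begin{gather*}
 \omega_i=\psi_{x_i}-\ell(x_i,x_i),\qquad c_{ij}=\ell(x_i,x_j),\qquad c_{ii}=-\omega_i,\\
 L_{\rho,i}=\varphi_\rho(f(\bar x_i))+\sum_{z\in Z_\rho}\ell(x_i,z)-b_\rho\sum_{j=1}^Kc_{ij}.
\end{gather*}
Writing $j\sim i$ if $x_j$ and $x_i$ lie in the same block, we define
\begin{align}
 \sfe&=\prod_\rho\prod_{i=1}^K\prod_{m=1}^{b_\rho}\Big(L_{\rho,i}+b_\rho\sum_{j<i}c_{ij}-m\,\omega_i\Big),\label{defe}\\
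 \sfs&=\prod_{i=1}^K\Big(3\omega_i+3\sum_\rho h_\rho L_{\rho,i}-\sum_{j<i,\ j\sim i}c_{ij}\Big).\label{defs}
\end{align}
\end{definition}

Next we correct the Psi-classes. Subdivide the edges of the core at the points where $f$ passes from the relative interior of one cone of $\Theta$ to that of another. For a vertex $V$ of the subdivided core put
\[
 \deg_\rho(V)=\#\{z\in Z_\rho\mid\bar z=V\}-b_\rho\,\#\{i\mid\bar x_i=V\}+\sum_e(\varphi_\rho\circ f)'(e).
\]
The last sum adds the outgoing slopes on the edges of the core at $V$.

\begin{definition}\label{lambda}
An edge of the subdivided core is \emph{$i$-neutral} if it cuts off a subgraph of genus zero whose only marked leaf is $p_i$ and on which $\sum_V\deg_\rho(V)=0$ for every $\rho$. We let $\lambda_i$ be the total length of the $i$-neutral edges.
\end{definition}

Whether an edge is $i$-neutral does not change when other edges are contracted. So $\lambda_i$ is a continuous piecewise linear function on $\calM$.

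Finally, every class $\gamma\in H^*(X)$ is a polynomial in the $D_\rho$. We define $\ev_i^*\gamma$ by substituting $\varphi_\rho(f(p_i))$ for $D_\rho$.

\begin{definition}[Tropical descendant invariants]\label{tropinv}
Let $\gamma_1,\dots,\gamma_n$ be homogeneous classes and let $a_1,\dots,a_n\geq0$. If $\sum_i(a_i+\operatorname{codim}\gamma_i)=\vd$, we put
\[
 \Big\langle\prod_{i=1}^n\tau_{a_i}(\gamma_i)\Big\rangle^{\trop}_{g,\beta}
 =\frac1{\Delta!\,(k!)^M}\,
 \Deg\Big(\sfe\cdot\sfs\cdot\prod_{i=1}^n(\psi_i-\lambda_i)^{a_i}\ev_i^*\gamma_i\Big).
\]
Otherwise the invariant is zero. We extend this multilinearly.
\end{definition}

The product has degree $K\sum_\rho b_\rho+K+\vd=(r-3)(1-g)+|I|$, as required. It will follow from corollary \ref{qmapinv} that the number does not depend on any of our choices.

\section{Intersections on the space of quasimaps}\label{sec:qmap}

\subsection{Quasimaps with light points}

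We recall the moduli spaces of \cite{CK10,CK16}. A \emph{quasimap} with $K$ light points consists of the following data.
\begin{itemize}
\item A connected nodal curve $C$ of genus $g$ with distinct smooth points $p_1,\dots,p_n$, and smooth points $x_1,\dots,x_K$ which differ from the $p_i$ but may coincide with each other.
\item Line bundles $L_\rho$ with compatible trivializations of $\bigotimes_\rho L_\rho^{\langle\chi,v_\rho\rangle}$ for all characters $\chi$ of $T$.
\item Sections $s_\rho\in H^0(C,L_\rho)$.
\end{itemize}
A \emph{base point} is a point at which the rays $\rho$ with $s_\rho=0$ do not span a cone of $\Theta$. There may be only finitely many base points, and none at the nodes or at the $p_i$. The degrees of the $L_\rho$ on a component $C_V$ define an effective class $\beta_V$. Put $\omega_{\log}=\omega_C(\sum p_i)$ and $w_V=\deg\omega_{\log}|_{C_V}$. The quasimap is \emph{stable} if all $w_V\geq0$, and if each component with $w_V=0$ and $\beta_V=0$ carries a light point.

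Stable quasimaps of class $\beta$ form a proper Deligne--Mumford stack $Q_K=Q_{g,n|K}(X,\beta)$. It is open in the stack of sections over the stack $\mathfrak B_K$ of curves with points, line bundles and trivializations. The latter is smooth of dimension $3g-3+n+K+(R-r)(g-1)$. The relative obstruction theory $\bigoplus_\rho H^\bullet(C,L_\rho)$ defines a virtual class of dimension $\vd+K$. Forgetting the last light point makes $Q_{K}$ the universal curve over $Q_{K-1}$, and the virtual classes are compatible with flat pull-back. We write $\pi:Q_K\to Q_0$ for the composite. The \emph{quasimap invariants} are the integrals of $\prod\psi_i^{a_i}\ev_i^*\gamma_i$ over $[Q_0]^\vir$.

On $\mathfrak B_K$ we have the divisor classes
\[
 \omega_i=c_1(x_i^*\omega_{\log}),\qquad c_{ij}=c_1(x_i^*\calO(x_j)),\qquad L_{\rho,i}=c_1(x_i^*L_\rho).
\]
Formulas \eqref{defe} and \eqref{defs} then define classes $\sfe$ and $\sfs$. A node is \emph{$i$-neutral} if it cuts off a subcurve of genus zero which contains $p_i$ but no other $p_j$, and on which every $L_\rho$ has total degree zero. Let $\lambda_i$ be the boundary divisor of $\mathfrak B_K$ formed by the $i$-neutral nodes.

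\begin{lemma}\label{psi}
Consider a family of curves with line bundles as above, with all $w_V\geq0$. The class $\psi_i-\lambda_i$ does not change under a contraction of rational components on which $\omega_{\log}$ and all $L_\rho$ are trivial. In particular, $\psi_i-\lambda_i=\pi^*\psi_i$ on $Q_K$.
\end{lemma}

\begin{proof}
The light points play no role here. The stack of such contractions $C\to\overline C$ is \'etale over the smooth stack of curves with line bundles, so it suffices to compare divisors on it. The smoothing parameter of a node of $\overline C$ is the product of those of the nodes over it, and these are $i$-neutral if and only if the given node is. The remaining $i$-neutral nodes of $C$ are exactly the nodes contracted to $p_i$. The map between the two cotangent lines at $p_i$ vanishes simply along their divisors. This proves the first claim.

A curve in $Q_0$ has no $i$-neutral node. Indeed, the subcurve cut off would be a chain of components with $w_V=0$ whose effective classes $\beta_V$ add up to zero, contradicting stability. This gives the second claim.
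\end{proof}

\subsection{Imposing base points}

From now on, $K$ and $\beta'$ are as in subsection \ref{setup}. Put $Q'=Q_{g,n|K}(X,\beta')$ and denote its universal line bundles and sections by $L'_\rho$ and $s'_\rho$. Let $P=x_1+\dots+x_K$. We map $Q'$ to $\mathfrak B_K$ by means of the line bundles
\[
 L_\rho=L'_\rho(-b_\rho P).
\]
They inherit the trivializations because $\sum b_\rho v_\rho=0$. This defines $\sfe$, $\sfs$ and $\lambda_i$ on $Q'$.

Let $U\subseteq Q'$ be the open substack where $H^1(C,L'_\rho)=0$ for all $\rho$. It is open in a vector bundle over an open part of $\mathfrak B_K$, hence smooth of dimension $(r-3)(1-g)+|I|$.

\begin{proposition}\label{basepoints}
There is a vector bundle on $Q'$ with top Chern class $\sfe$ and a section whose zero locus is a closed embedding $\iota:Q_K\to Q'$ over $\mathfrak B_K$. If $0^!$ is the corresponding refined Gysin map, then $0^![U]$ is the restriction of $[Q_K]^\vir$ to $Q_K\cap U$.
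\end{proposition}

\begin{proof}
The divisor $P$ is finite and flat over $Q'$. So the spaces $\bigoplus_\rho H^0(C,L'_\rho/L_\rho)$ form a vector bundle, and the $s'_\rho$ give a section. We filter $L'_\rho/L_\rho$ by the sheaves $L_\rho(b_\rho(x_1+\dots+x_{i-1})+mx_i)$. The graded pieces are line bundles whose classes are the factors of \eqref{defe}.

The section vanishes if and only if each $s'_\rho$ comes from a section $s_\rho$ of $L_\rho$. The data $(L_\rho,s_\rho)$ and $(L'_\rho,s'_\rho)$ agree away from the light points. Hence one is a stable quasimap if and only if the other is, and the zero locus is $Q_K$. Over $U$, the complex of vector bundles $H^0(C,L'_\rho)\to H^0(C,L'_\rho/L_\rho)$ represents $H^\bullet(C,L_\rho)$. So on $Q_K\cap U$ the obstruction theory of $Q_K$ is that of this zero locus, as in \cite[section 3]{CK10}.
\end{proof}

\subsection{Spreading the light points}

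Let $O=Q_K\setminus U$ be the obstructed locus. We will show that $\sfs$ annihilates every cycle on $O$. On the curve of a quasimap, consider the line bundle
\[
 A=\Big(\omega_{\log}\otimes\bigotimes_\rho L_\rho^{h_\rho}\Big)^{3}.
\]
It has degree $k$ and is compatible with forgetting light points. The $i$-th factor of $\sfs$ is the class of $x_i^*A(-\sum x_j)$, where $j$ runs through the earlier indices in the block of $i$. We call a divisor in $|A|$ \emph{clean} if it consists of $k$ distinct smooth points different from the $p_i$.

\begin{lemma}\label{positivity}
Let $C_0$ be the curve of a point of $Q_0$.
\begin{enumerate}
\item The bundle $A$ is very ample on $C_0$. In particular, a general divisor in $|A|$ is clean.
\item Consider a point of $Q_K$ over the given point. If the light points of one block map bijectively onto a clean divisor of $C_0$, then it lies in $U$.
\item We have $\dim Q_0<M$.
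\end{enumerate}
\end{lemma}

\begin{proof}
(a) By stability, $w_V+H\cdot\beta_V\geq1$ on each component. Every subcurve $C'$ meets its complement or contains $p_1$, so $\deg\omega_{\log}|_{C'}\geq2p_a(C')-1$. Thus
\[
 \deg A|_{C'}\geq3\max(1,2p_a(C')-1)\geq2p_a(C')+1 .
\]
This inequality for all subcurves implies very ampleness by \cite[Theorem 1.1]{CFHR99}.

(b) Let $C\to C_0$ be the contraction. A component $C_V$ which is not contracted carries at least $3(w_V+H\cdot\beta_V)$ light points, and $\deg\omega_C|_{C_V}\leq w_V$. Hence
\[
 \deg L'_\rho|_{C_V}-\deg\omega_C|_{C_V}\geq2w_V+(3H+D_\rho)\cdot\beta_V>0 .
\]
A contracted component has $w_V=0$ and $\beta_V=0$ and carries a light point, so the left hand side is positive there too. Therefore $\omega_C\otimes(L'_\rho)^{-1}$ has negative degree on every component, and $H^1(C,L'_\rho)=0$ by Serre duality.

(c) For a clean divisor $E$, the same estimate gives $H^1(C_0,L_\rho(E))=0$. So $h^0(C_0,L_\rho)\leq d_\rho+k+1-g$. Adding these bounds to the dimension of $\mathfrak B_0$ gives $\dim Q_0\leq\vd+Rk$.
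\end{proof}

\begin{proposition}\label{spreading}
The class $\sfs$ has the following properties.
\begin{enumerate}
\item We have $\pi_*(\sfs\cap[Q_K]^\vir)=(k!)^M[Q_0]^\vir$.
\item For all $\xi\in A_*(O)$ we have $\sfs\cap\xi=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We forget the light points one at a time, starting with the last. At each step, all remaining factors but the last are pulled back. If the forgotten point is the $m$-th of its block, the last factor has degree $k-m+1$ on the fibres. So each block contributes $k!$.

(b) Write $\sfs$ as the product of the classes $\sfs_G$ belonging to the blocks $G$. We claim that if $\xi\in A_*(O)$ is supported over a closed substack $N\subseteq Q_0$, then $\sfs_G\cap\xi\in A_*(O)$ is supported over a closed substack of smaller dimension. As there are $M>\dim Q_0$ blocks, this proves (b).

By excision, it suffices to show that $\sfs_G\cap\xi$ vanishes over a dense open part of $N$, which we take reduced. After shrinking, $N$ has a finite \'etale cover by a scheme. Pull-back to such a cover is injective on Chow groups, so we may assume that $N$ is an integral scheme. By lemma \ref{positivity} (a), the bundle $A$ has a section with clean divisor on the generic fibre. Shrinking $N$ again, we obtain a section $a$ whose divisor $E$ is clean on every fibre.

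Let $O_0$ be the base change of $O$ to $N$, and pull $a$ back to its universal curve $C$. The contracted components of $C\to C_0$ lie over nodes and over the $p_i$. Hence this map is an isomorphism near $E$, and the zero locus of $a$ on $C$ is still $E$.

Let $y_1,\dots,y_k$ be the light points of the block $G$. Let $O_m\subseteq O_0$ be the reduced locus where $y_1,\dots,y_m$ are distinct points of $E$. It is closed because $E$ is finite and \'etale over $N$. Over $O_m$, we can regard $a$ as a section of $A(-y_1-\dots-y_m)$. Its pull-back along $y_{m+1}$ is a section of the line bundle which gives the $(m+1)$-th factor of $\sfs_G$, and it vanishes exactly on $O_{m+1}$. By induction, $\sfs_G\cap\xi$ is supported on $O_k$. But $O_k$ is empty by lemma \ref{positivity} (b).
\end{proof}

\section{The contraction morphism}\label{sec:contr}

We now connect the space $W$ of subsection \ref{param}, for the leaves chosen in subsection \ref{setup}, with $Q'$. Let $U^\circ\subseteq U$ be the open substack where $C$ is smooth, each $s'_\rho$ has only simple zeros, and all these zeros and all the points $p_i$ and $x_j$ are pairwise distinct.

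The substack $U^\circ$ is dense in $U$. Indeed, smooth curves with distinct points are dense in $\mathfrak B_K$, and on a smooth curve each $L'_\rho$ is very ample by \eqref{large}.

\begin{proposition}\label{contraction}
There is a proper morphism $F:W\to Q'$ with the following properties.
\begin{enumerate}
\item The classes $\sfe$, $\sfs$, $\psi_i-\lambda_i$ and $\ev_i^*\gamma$ pull back to the classes of the tropical expressions of the same names.
\item We have $F^{-1}(U^\circ)=W^\circ$, and $W^\circ\to U^\circ$ is finite \'etale of degree $\Delta!$. In particular, $W^\circ$ is smooth of the expected dimension.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The curve.} We start with the universal stable curve over $Y_1\cap\dots\cap Y_r$ and contract all rational tails containing no $p_i$. This is Hassett's reduction \cite{Ha03}, with weight $1$ on the $p_i$ and a small weight on the light points. The dual graph of a fibre is the core, and a light point $j$ is a smooth point of the component $\bar\jmath$.

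We choose $Y$ so fine that on each cone of $\calM$ the subdivided core has constant combinatorial type and integer linear edge lengths. The subdivision then defines a toroidal modification $C$ of our family, which inserts chains of rational curves at nodes. All components of its fibres have $w_V\geq0$.

\emph{The sections.} The function $\varphi_\rho\circ f$ is non-negative, and it is linear with integer slope on each edge of the subdivided core. It defines an effective Cartier divisor $\Phi_\rho$ on $C$, supported over the boundary. The degree of $\Phi_\rho$ on a component is the sum of the outgoing slopes at the corresponding vertex. Put
\[
 L'_\rho=\calO\Big(\sum_{z\in Z_\rho}z+\Phi_\rho\Big)
\]
and let $s'_\rho$ be its canonical section.

Consider a point of a fibre which is none of the points $z$. It corresponds to a vertex or, if it is a node, to an open edge of the subdivided core. This vertex or edge is mapped by $f$ into the relative interior of a cone of $\Theta$, and $s'_\rho$ vanishes at our point if and only if $\rho$ is a ray of that cone. So base points can only occur among the points $z$, which are smooth and different from the $p_i$.

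\emph{The trivializations.} For a character $\chi$ we have $\sum_\rho\langle\chi,v_\rho\rangle\varphi_\rho=\chi$. Hence
\[
 \bigotimes_\rho(L'_\rho)^{\langle\chi,v_\rho\rangle}
 =\calO\Big(\sum_z\langle\chi,v_z\rangle z+\langle\chi,f\rangle\Big).
\]
As $f$ is linear on the edges of the core, this bundle is pulled back from the Hassett curve. By the balancing condition on the tails, its pull-back from there to the stable curve is the corresponding product of the bundles \eqref{twisted}. So over $W$ it comes from the base, and it equals its restriction along $p_1$. This restriction is the pull-back of $\calO_X(\sum\langle\chi,v_\rho\rangle D_\rho)$ under $W\to X$, which is trivialized by the character. These trivializations are compatible.

We now have a family of quasimaps of class $\beta'$ over $W$. We forget the points $z$ and contract the components with $w_V=0$ which carry no $x_j$ and on which all $L'_\rho$ are trivial. The bundles and sections descend, and the result is stable. This defines $F$, which is proper because $W$ is proper and $Q'$ is separated.

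(a) The last contraction is an isomorphism near the $x_j$. So we can compute $\omega_i$, $c_{ij}$ and $L_{\rho,i}$ on $C$, and by lemma \ref{psi} the same holds for $\psi_i-\lambda_i$. We use the standard formulas for Hassett's reduction \cite{AG08}.
\begin{itemize}
\item The cotangent line at $p_i$ is unchanged.
\item The cotangent line at $x_i$ is twisted down by the divisors of the contracted tails containing $x_i$. Their sum is $\ell(x_i,x_i)$.
\item The divisor where two light points $j\neq j'$ coincide is the sum of the divisors of the contracted tails containing both. This is $\ell(j,j')$.
\end{itemize}
Moreover, $\Phi_\rho$ restricts to $\varphi_\rho(f(\bar x_i))$ along $x_i$ and to $\varphi_\rho(f(p_i))$ along $p_i$. This gives the formulas of definition \ref{functions} and the formula for $\ev_i^*D_\rho=c_1(p_i^*L'_\rho)$. Finally, the degree of $L_\rho=L'_\rho(-b_\rho P)$ on $C_V$ is $\deg_\rho(V)$. So the $i$-neutral nodes of $C$ are the $i$-neutral edges, and their divisor is the function $\lambda_i$ of definition \ref{lambda}.

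(b) Let $C$ be the fibre over a point of $F^{-1}(U^\circ)$. Its stabilization is smooth, so any contracted chain ends in a component carrying some $p_i$. The sections $s'_\rho$ are constant on this chain and non-zero at $p_i$. Thus the chain contains no point $z$, and by construction it contains no $x_j$. But its last component is a component of the Hassett curve with one node and one $p_i$, so it must carry a light point. This contradiction shows that nothing is contracted.

Hence $C$ is smooth. As no $s'_\rho$ vanishes identically, $f$ maps the core to $0$, and the points of $Z_\rho$ are the zeros of $s'_\rho$. So all light points are distinct, no tail has been contracted, and our point lies in $W^\circ$. Conversely, a family in $W^\circ$ is the same as a family in $U^\circ$ together with a labelling of the zeros of each $s'_\rho$ by $Z_\rho$.
\end{proof}

\section{Comparison with the classical invariants}\label{sec:comp}

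\subsection{The virtual class}

The next theorem shows that, after multiplication by $\sfe\cdot\sfs$, it does not matter how the fundamental class of $W^\circ$ is extended over the boundary.

\begin{theorem}\label{cycle}
Let $\nu\in A_*(W)$ be any class of dimension $\dim W^\circ$ which restricts to $[W^\circ]$. Then
\[
 \sfs\cap0^!F_*\nu=\Delta!\cdot\sfs\cap[Q_K]^\vir
\]
in $A_*(Q_K)$. Consequently,
\[
 [Q_{g,n}(X,\beta)]^\vir=\frac1{\Delta!\,(k!)^M}\,\pi_*\big(\sfs\cap0^!F_*\nu\big).
\]
\end{theorem}

\begin{proof}
The restriction of $F_*\nu$ to $U$ is a class of top dimension, so it is determined by its restriction to the dense open substack $U^\circ$. By proposition \ref{contraction} (b) it equals $\Delta!\,[U]$. By proposition \ref{basepoints}, the class
\[
 0^!F_*\nu-\Delta!\,[Q_K]^\vir
\]
therefore vanishes on $Q_K\cap U$. So it is pushed forward from $O$, and $\sfs$ annihilates it by proposition \ref{spreading} (b). The second formula follows from proposition \ref{spreading} (a).
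\end{proof}

\begin{corollary}\label{qmapinv}
The tropical descendant invariants of $X$ are equal to its quasimap invariants:
\[
 \Big\langle\prod_{i=1}^n\tau_{a_i}(\gamma_i)\Big\rangle^{\trop}_{g,\beta}
 =\int_{[Q_{g,n}(X,\beta)]^\vir}\prod_{i=1}^n\psi_i^{a_i}\ev_i^*\gamma_i .
\]
\end{corollary}

\begin{proof}
By proposition \ref{contraction} (b) we may apply proposition \ref{nu}. Let $\nu$ be the class found there, and consider $\Omega=\prod(\psi_i-\lambda_i)^{a_i}\ev_i^*\gamma_i$ on $Q'$. By proposition \ref{contraction} (a) and the projection formula, the tropical degree in definition \ref{tropinv} equals
\[
 \int_{F_*\nu}\sfe\cdot\sfs\cdot\Omega=\int_{\sfs\cap0^!F_*\nu}\iota^*\Omega .
\]
The embedding $\iota$ changes nothing near the $p_i$. So lemma \ref{psi} gives $\iota^*\Omega=\pi^*\prod\psi_i^{a_i}\ev_i^*\gamma_i$, and the claim follows from theorem \ref{cycle}.
\end{proof}

\begin{remark}
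Two other choices of $\nu$ in theorem \ref{cycle} are of interest. The class $\DR_1\cdots\DR_r\cap[Y]$ computes the logarithmic invariants of the toric pair by \cite{RUK24}. So the quasimap invariants, and by the next subsection the Gromov--Witten invariants, are logarithmic invariants with piecewise polynomial insertions. We may also take the fundamental class of the closure of $W^\circ$. Then the same numbers appear as ordinary intersection numbers, with no virtual class involved.
\end{remark}

\subsection{Gromov--Witten invariants}

For an effective class $\beta\neq0$, expand
\[
 z\prod_\rho\frac{\prod_{m\leq0}(D_\rho+mz)}{\prod_{m\leq D_\rho\cdot\beta}(D_\rho+mz)}
\]
as a Laurent polynomial in $z$ with coefficients in $H^*(X)$. Let $\mu_\beta(z)=\sum_{a\geq0}\mu_{\beta,a}z^a$ be the part with non-negative powers of $z$. These are the coefficients of the mirror map. We abbreviate
\[
 \tau(\mu_\beta)=\sum_{a\geq0}(-1)^a\tau_a(\mu_{\beta,a}).
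\]

\begin{theorem}\label{main}
Let $X$ be a smooth projective toric variety and $\beta$ an effective class. Let $g\geq0$ and $n\geq1$ with $2g-2+n>0$, and let $\gamma_1,\dots,\gamma_n\in H^*(X)$ and $a_1,\dots,a_n\geq0$ be arbitrary.
\begin{enumerate}
\item If $X$ is Fano, the classical and the tropical descendant invariants are equal:
\[
 \Big\langle\prod_{i=1}^n\tau_{a_i}(\gamma_i)\Big\rangle^X_{g,\beta}
 =\Big\langle\prod_{i=1}^n\tau_{a_i}(\gamma_i)\Big\rangle^{\trop}_{g,\beta}.
\]
\item In general,
\[
 \Big\langle\prod_{i=1}^n\tau_{a_i}(\gamma_i)\Big\rangle^X_{g,\beta}
 =\sum_{m\geq0}\frac{(-1)^m}{m!}\sum_{\beta_0+\dots+\beta_m=\beta}
 \Big\langle\prod_{i=1}^n\tau_{a_i}(\gamma_i)\prod_{j=1}^m\tau(\mu_{\beta_j})\Big\rangle^{\trop}_{g,\beta_0}.
\]
The sum is finite and runs through effective classes with $\beta_1,\dots,\beta_m\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal F_g^{\mathrm{GW}}$ and $\mathcal F_g^{Q}$ be the descendant potentials of stable maps and of quasimaps. The product defining $\mu_\beta$ is the coefficient of $q^\beta$ in the quasimap $I$-function of $X$ (see \cite{CK10}). Put $\mu=\sum_\beta q^\beta\mu_\beta(-z)$. Zhou's theorem \cite[section 1]{Zh22} states that
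\[
 \mathcal F_g^{Q}(\mathbf t)=\mathcal F_g^{\mathrm{GW}}(\mathbf t+\mu),
\]
for $g=0$ up to terms which are constant or linear in $\mathbf t$. We substitute $\mathbf t-\mu$ for $\mathbf t$ and compare the terms of degree $n$. Together with corollary \ref{qmapinv}, this gives (b).

For (a), we show that all $\mu_\beta$ vanish. The expression $\mu_\beta(z)$ is homogeneous of degree $1-\sum_\rho D_\rho\cdot\beta$. If $X$ is Fano, it can only be non-zero if $\sum_\rho D_\rho\cdot\beta=1$, and then it is a number. If some $D_\rho\cdot\beta$ is negative, the product is divisible by $D_\rho$ and this number is zero. Otherwise exactly one $D_\rho\cdot\beta$ is non-zero, which contradicts $\sum_\rho(D_\rho\cdot\beta)v_\rho=0$.
\end{proof}

The invariants with $n=0$, or with $g=0$ and $n\leq2$, are determined by these through the divisor and dilaton equations.

\begin{remark}[Rational curves]
Let $g=0$ and let $X$ be a product of projective spaces. Then $Q_0$ is unobstructed, and our proofs work with $M=K=0$. Here $W=Y$ and we can take $\nu=[Y]$. By \eqref{genuszero} we get
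\[
 \Big\langle\prod_i\tau_{a_i}(\gamma_i)\Big\rangle^X_{0,\beta}
 =\frac1{\Delta!}\deg\Big(\prod_i(\psi_i-\lambda_i)^{a_i}\ev_i^*\gamma_i\cdot\calM\Big),
\]
where $\calM$ is the moduli fan used in \cite{Ra16}.

On a chain cut off by an $i$-neutral node, all $L_\rho$ are trivial and some $s_\rho$ has a zero. So this section vanishes at $p_i$, and $\ev_i$ maps the divisor $\lambda_i$ into the toric boundary. Hence $\lambda_i$ can be dropped when $\gamma_i$ is the class of a point. This recovers the comparison theorem of \cite{Ra16}.

For other insertions $\lambda_i$ is needed. Take $\langle\tau_0(\mathrm{pt})^3\tau_1(1)\rangle_{0,1}$ for $\PP^1$. The three point conditions fix a tropical curve with five leaves, along which $p_4$ moves. On this curve $\psi_4$ has degree $3$, which is the tropical dilaton factor of \cite{Ra16}. The function $\lambda_4$ eventually has slope $1$ on the two non-contracted leaves and is bounded on the others, so it has degree $2$. The difference is the classical value $1$.
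\end{remark}

\begin{remark}\label{necessary}
In positive genus one cannot, in general, stay in the degree $\beta$. Take $X=\PP^2$, $g=n=1$ and $\beta=0$. Without further leaves, each $\DR_i$ is minus the Hodge class of $\Mbar_{1,1}$. So $\DR_1\cdot\DR_2=0$, and every logarithmic invariant vanishes, whatever functions are inserted. But the classical invariant $\langle\tau_1(1)\rangle_{1,0}$ equals $\chi(\PP^2)/24=1/8$.
\end{remark}

\end{document}
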